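\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Scheduling Chains and Trees of Jobs with Delays:\\ Beyond the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we study how well one can approximate the makespan of unit jobs on $m$ machines, when the precedence constraints form chains and each constraint carries a minimum delay. List scheduling gives a schedule of at most twice the optimal length. To our knowledge, no constant ratio below $2$ was known, even for one machine.

We give a deterministic polynomial time algorithm with ratio $5/4+\varepsilon$. It works for any number of machines, for in-forests and out-forests, and with release dates and delivery times. Delays may be given in binary. The ratio drops to $1+\varepsilon$ when the number of machines exceeds a constant depending only on $\varepsilon$, and also when each tree contains only a small fraction of the jobs. The ratio $5/4+\varepsilon$ extends to preemptive jobs of arbitrary length. The constant $5/4$ is the exact gap of the relaxation that we use.

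Exact delays behave very differently: for $c$ chains on one machine, it is NP-hard to achieve ratio $c^{1-\varepsilon}$.
\end{abstract}

\section{Introduction}

In this paper, we look at unit jobs with precedence constraints, where a job must wait a prescribed time after its predecessor has finished. Bodlaender and van der Wegen~\cite{BW} showed that this problem is hard already in a very simple setting. For chains with release dates and deadlines on one machine, deciding feasibility is $W[1]$-hard when parameterized by the number of chains. This holds both for minimum delays and for exact delays. So, unless $\mathrm{FPT}=W[1]$, the degree of the running time of an exact algorithm has to grow with the number of chains.

We ask how close to the optimum one can get in polynomial time. For minimum delays, the classical answer is Graham's list scheduling, with ratio $2$. Its analysis adds two lower bounds: the average load of a machine, and the length of a longest path. To do better, an algorithm must make sure that the machines are working while the critical chains are waiting. We show that this can be arranged, for chains and more generally for trees.

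\subsection{Related literature}

List scheduling is due to Graham~\cite{Graham}. For unit jobs on one machine with delays at most $l$, Bernstein, Rodeh and Gertner~\cite{BRG} obtained ratio $2-1/(l+1)$. Munier, Queyranne and Schulz~\cite{MQS} proved ratio $2$ for parallel machines with arbitrary delays. For arbitrary precedence graphs, the factor $2$ is optimal under a variant of the Unique Games Conjecture, even without delays~\cite{Svensson}.

Chains with delays were studied by Wikum, Llewellyn and Nemhauser~\cite{WLN}. Polynomial time algorithms are known for special cases, such as equal or short delays~\cite{MS} and trees with bounded delays~\cite{EFKR}. For the parameterized complexity, see~\cite{BW} and the recent work of Bodlaender and Mallem~\cite{BM}. We are not aware of an earlier ratio below $2$ for chains with unrestricted delays.

We borrow several ideas from job shop scheduling. Random initial delays were introduced by Leighton, Maggs and Rao~\cite{LMR}, see also~\cite{SSW}. Treating a few large jobs exactly and the other jobs in aggregate is a common technique, see~\cite{JSS,BKS}. Our example in Section~\ref{sec:gap} uses chains of different frequencies, in the manner of Mastrolilli and Svensson~\cite{MastS}. The new part is the way in which the large and the small parts are merged.

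\subsection{A different interpretation}

A chain can be viewed as a single task that alternates between computing and being suspended, for instance while it waits for data. In real-time systems, such tasks are called \emph{self-suspending}~\cite{CHHMB}. Our result for preemptive jobs applies to a batch of these tasks with a common deadline, each with any number of suspensions.

\subsection{Our results}

Our main result is Theorem~\ref{thm:main}. Given an instance with deadlines at most $T$, we either find that it is infeasible, or we find a schedule in which no job is more than $(1/4+\varepsilon)T$ late. Table~\ref{tab:results} lists the resulting approximation ratios, together with a lower bound for exact delays.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
delays & machines & precedence graph & ratio\\ \hline
minimum & any number & in- or out-forest & $5/4+\varepsilon$\\
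minimum & $m\ge m_0(\varepsilon)$ & in- or out-forest & $1+\varepsilon$\\
minimum & any number & in- or out-forest, small trees & $1+\varepsilon$\\ \hline
exact & one & $c$ chains & $c^{1-\varepsilon}$ is NP-hard\\ \hline
\end{tabular}
\caption{Approximating the makespan. In the first three rows, list scheduling gives ratio $2$.}
\label{tab:results}
\end{table}

The algorithm has three steps.
\begin{itemize}
\item We call a job \emph{heavy} if it has many successors, and \emph{light} otherwise. With dynamic programming, we solve a relaxation in which the heavy jobs obey the number of machines exactly, while all jobs together obey it only on average.
\item We spread out each tree of light jobs, and postpone it by a random amount. The light jobs then form an almost steady stream.
\item Where this stream collides with the heavy jobs, we insert extra time steps. If the heavy jobs use a fraction $\alpha$ of the capacity, the collisions cost at most about $\alpha(1-\alpha)T\le T/4$ steps.
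\end{itemize}
The last estimate needs care. A light tree may only be moved forward in time, as it can have a heavy predecessor. A uniformly distributed shift can then be correlated with the pattern of the heavy jobs in the wrong way. We use a triangular distribution, which makes the relevant quadratic form a sum of squares.

We do not know whether there is a polynomial time approximation scheme for one machine.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} contains the definitions and the statement of the main theorem. The relaxation is solved in Section~\ref{sec:relaxed} and rounded in Section~\ref{sec:rounding}. In Section~\ref{sec:min}, we complete the proof, derive the approximation ratios, and show that the analysis is tight. Section~\ref{sec:exact} deals with exact delays, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}
\label{sec:prelim}

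An instance has $n$ jobs of unit length and $m$ identical machines. The precedence graph is an \emph{out-forest} if every job has at most one direct predecessor. It is an \emph{in-forest} if every job has at most one direct successor. A set of chains is both. Each arc $(i,j)$ has an integer delay $l_{i,j}\ge 0$. Each job $j$ has an integer release date $r_j\ge0$ and an integer deadline $d_j$. We are also given an integer $T$, the \emph{horizon}, with $d_j\le T$ for all $j$. Numbers may be written in binary. Except in Section~\ref{sec:exact}, all delays are minimum delays.

A \emph{timetable} $S$ gives each job $j$ an integer starting time $S_j\ge r_j$, such that $S_j\ge S_i+1+l_{i,j}$ for each arc $(i,j)$. It is \emph{on time} if $S_j+1\le d_j$ for all $j$. A \emph{schedule} is a timetable in which at most $m$ jobs start at any one time. An instance is \emph{feasible} if it has a schedule that is on time. The problem {\sc Chain Scheduling with Minimum Delays} of~\cite{BW} asks whether an instance consisting of chains is feasible.

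Throughout, we fix $0<\varepsilon<1$ and write
\[
E=\lceil 100/\varepsilon\rceil,\qquad \delta=1/E .
\]
Thus $\delta\le 1/100$ and $30\delta\le\varepsilon$. We write $x^+=\max\{x,0\}$.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given an instance $I$ whose precedence graph is an in-forest or an out-forest, either correctly reports that $I$ is infeasible, or returns a schedule in which each job $j$ is completed by time
\[
d_j+\left(\tfrac14+\varepsilon\right)T .
\]
If $m\ge E^6$, or if no tree has more than $n/(mE^4)$ jobs, then each job $j$ is completed by time $d_j+\varepsilon T$. The running time is $(2n/\varepsilon)^{O(1/\varepsilon^{10})}\,|I|^{O(1)}$.
\end{theorem}

In Sections~\ref{sec:relaxed} and~\ref{sec:rounding}, the precedence graph is an out-forest. We also assume that $n\le mT$, as otherwise the instance is infeasible. The \emph{subtree} of a job consists of the job and all its direct and indirect successors.

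\section{Relaxed schedules}
\label{sec:relaxed}

Let $\sigma>0$. A job is \emph{heavy} if its subtree has more than $\sigma$ jobs, and \emph{light} otherwise. Predecessors of heavy jobs are heavy. Deleting the heavy jobs leaves a collection of \emph{light trees}, each with at most $\sigma$ jobs. Jobs that are pairwise incomparable have disjoint subtrees. Hence a set of pairwise incomparable heavy jobs has size at most
\[
w=\lfloor n/\sigma\rfloor .
\]

Let $L$ be a positive integer and $K=\lceil T/L\rceil$. The \emph{windows} are the intervals $[hL,(h+1)L)$ for $0\le h<K$. A \emph{relaxed schedule} is a timetable that is on time and has the following properties.
\begin{enumerate}
\item[(R1)] At most $m$ heavy jobs start at any one time.
\item[(R2)] At most $mL$ jobs start in any one window.
\end{enumerate}
Every feasible instance has a relaxed schedule. A real interval of length $\lambda$ meets at most $\lambda/L+2$ windows. So, in a relaxed schedule,
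\begin{equation}
\label{eq:interval}
\text{at most $m(\lambda+2L)$ jobs start in any interval of length $\lambda$.}
\end{equation}

\begin{lemma}
\label{lem:dp}
In time $(2nT)^{O(K+w)}|I|^{O(1)}$, we can find a relaxed schedule or decide that there is none.
\end{lemma}

\begin{proof}
The \emph{profile} of a set of jobs with starting times is the vector in $\{0,\dots,n\}^K$ that counts these jobs in each window.

For a job $j$, let $J_j$ consist of $j$ and the subtrees of its light direct successors. For $0\le t<T$, let $Y(j,t)$ be the set of profiles of those timetables for $J_j$ that are on time and start $j$ at time $t$. This set is empty unless $r_j\le t<d_j$. In that case,
\[
Y(j,t)=\{e_{\lfloor t/L\rfloor}\}+\sum_{i}\ \bigcup_{t'\ge t+1+l_{j,i}}Y(i,t').
\]
Here $e_h$ is the unit vector of window $h$, the sum ranges over the light direct successors $i$ of $j$, and sets are added elementwise. We compute all these sets from the leaves upwards.

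Next, we place the heavy jobs in order of time. A heavy job is \emph{available} if it has not been started, and it is a root or its direct predecessor has been started. Available jobs are pairwise incomparable, so there are at most $w$ of them. They determine which heavy jobs remain. A \emph{state} consists of a time $t\le T$, the set of available jobs, an earliest starting time less than $T$ for each of them, and a profile. There are $(2nT)^{O(K+w)}$ states.

In an initial state, $t=0$, and the heavy roots are available from their release dates. The profile is a sum that contains one vector of $\bigcup_{t'}Y(j,t')$ for each light root $j$.

To go from time $t$ to time $t+1$, we choose at most $m$ available jobs whose earliest starting time is at most $t$. For each chosen job $j$, we add a vector of $Y(j,t)$ to the profile. We replace $j$ by its heavy direct successors $i$, with earliest starting times $\max\{r_i,\,t+1+l_{j,i}\}$. If such a time is $T$ or more, the transition is discarded.

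The sets $J_j$ of the heavy jobs and of the light roots partition the jobs. Hence a relaxed schedule exists if and only if we can reach a state with $t=T$, no available jobs, and all entries of the profile at most $mL$. The relaxed schedule is found by tracing back the choices.
\end{proof}

\section{From relaxed schedules to schedules}
\label{sec:rounding}

In this section, we assume $T\ge E^4$ and take $L=\lceil\delta^2T\rceil$. Then $L\le2\delta^2T$ and $K\le E^2$. We are given a relaxed schedule $S$. Within each light tree, we sort the jobs by starting time, breaking ties arbitrarily. We write $\rho(j)\in\{1,2,\dots\}$ for the position of $j$ in the order of its tree. If $(i,j)$ is an arc of a light tree, then $\rho(i)<\rho(j)$.

\subsection{Shifting the light trees}

Let $\Delta$ be a positive integer and $\nu=2/(\Delta(\Delta+1))$. Define
\[
\kappa(u)=\nu\,(\Delta-u)\qquad\text{for } u=0,\dots,\Delta-1,
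\]
and $\kappa(u)=0$ for all other integers $u$. This is a probability distribution. As $\Delta-u$ counts the integers $\lambda$ with $u<\lambda\le\Delta$, every sequence $(y_g)$ satisfies
\begin{equation}
\label{eq:mixture}
\sum_{u}\kappa(u)\,y_{f-u}=\nu\sum_{\lambda=1}^{\Delta}\ \sum_{f-\lambda<g\le f}y_g .
\end{equation}
We also use that $\nu\sum_{\lambda=1}^\Delta\lambda=1$ and $\nu\Delta=2/(\Delta+1)$.

\begin{lemma}
\label{lem:shift}
Suppose that each light job $j$ has an integer label $\varphi(j)$, and that no light tree has more than $k$ jobs with the same label. Let
\[
\mu_f=\sum_{j\text{ light}}\kappa(f-\varphi(j)).
\]
In time polynomial in $n$ and $\Delta$, we can find a shift $u_C\in\{0,\dots,\Delta-1\}$ for each light tree $C$, such that the following holds. Put $g_j=\varphi(j)+u_C$ for $j\in C$, and let $b_f$ be the number of light jobs with $g_j=f$. Then
\[
\sum_f(b_f-\mu_f)^2\le kn .
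\]
\end{lemma}

\begin{proof}
Draw the shifts independently from $\kappa$. Then $b_f$ has mean $\mu_f$. It is a sum of independent contributions of the light trees, each between $0$ and $k$. So its variance is at most $k\mu_f$. As $\sum_f\mu_f\le n$, the expectation of $\sum_f(b_f-\mu_f)^2$ is at most $kn$.

When some shifts have been fixed, the conditional expectation of this sum can be computed from the means and variances of the contributions. We fix the shifts one by one, without increasing the conditional expectation.
\end{proof}

\subsection{A single machine or a constant number of machines}

The construction below is valid for every $m$. We only need $m$ to be bounded in order to compute $S$ in polynomial time.

\begin{lemma}
\label{lem:few}
Let $\sigma=\delta^4T$. From a relaxed schedule $S$, we can compute in time polynomial in $n$ and $T$ a schedule $S'$ with
\[
S'_j\le S_j+\left(\tfrac14+30\delta\right)T\qquad\text{for all jobs } j .
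\]
If there are no heavy jobs, then $S'_j\le S_j+30\delta T$ for all $j$.
\end{lemma}

\begin{proof}
We cut time into \emph{frames} of $F=E^2$ steps; frame $f$ is the interval $[fF,(f+1)F)$. A frame has room for $M=mF$ jobs. Put
\[
D=2\lfloor\sigma\rfloor,\qquad \Delta=\lfloor\delta T/F\rfloor,\qquad G=\lceil T/F\rceil+D+\Delta .
\]
From $T\ge E^4$, we get $F\le\delta^2T$ and $\Delta\ge E$. Also, $DF\le2\delta^2T$. Hence
\begin{equation}
\label{eq:sizes}
(D+\Delta)F\le2\delta T,\qquad FG\le(1+2\delta)T,\qquad n\le MG .
\end{equation}

A heavy job $j$ stays in its frame $g_j=\lfloor S_j/F\rfloor$. Let $a_f$ be the number of heavy jobs in frame $f$. By (R1), we have $a_f\le M$.

A light job $j$ gets the label
\[
\varphi(j)=\lfloor S_j/F\rfloor+2\rho(j).
\]
Within a light tree, the labels are distinct. We apply Lemma~\ref{lem:shift} with $k=1$, and assign $j$ to frame $g_j$. All jobs are now assigned to frames $0,\dots,G-1$.

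At the end of each frame $f$, we insert
\[
x_f=\left\lceil (a_f+b_f-M)^+/m\right\rceil
\]
extra time steps, moving everything after it to the right. Each heavy job keeps its position inside its frame. The enlarged frame $f$ has $M+mx_f-a_f\ge b_f$ free places, and we put its light jobs in these places arbitrarily. This defines $S'$. Write $X=\sum_fx_f$.

\begin{claim}
\label{cl:valid}
$S'$ is a schedule, and $S_j\le S'_j\le S_j+2\delta T+X$ for all $j$.
\end{claim}

\begin{proof}
By construction, at most $m$ jobs start at any one time. A heavy job $j$ has $S_j\le S'_j\le S_j+X$. A light job $j$ has
\[
Fg_j\le S'_j<F(g_j+1)+X
\quad\text{and}\quad
\lfloor S_j/F\rfloor+2\le g_j\le\lfloor S_j/F\rfloor+D+\Delta-1 .
\]
With \eqref{eq:sizes}, the stated bounds follow. In particular, release dates are respected.

Consider an arc $(i,j)$. If $j$ is heavy, then so is $i$, and inserting steps does not decrease their distance. Suppose that $j$ is light. Then
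\[
g_j-g_i\ge\lfloor S_j/F\rfloor-\lfloor S_i/F\rfloor+2 .
\]
If $i$ is heavy, this holds as $\rho(j)\ge1$ and shifts are non-negative. If $i$ is light, it holds as $\rho(j)>\rho(i)$ and both jobs have the same shift. There are $g_j-g_i-1$ complete frames between the two jobs, so
\[
S'_j-S'_i>F\left(\lfloor S_j/F\rfloor-\lfloor S_i/F\rfloor+1\right)>S_j-S_i .
\]
Thus the delay is respected.
\end{proof}

It remains to bound $X$. We first show that the expected number of light jobs in a frame is at most about the capacity that the heavy jobs left unused in the recent past.

\begin{claim}
\label{cl:mean}
For each $f$, we have $\mu_f+\sum_u\kappa(u)\,a_{f-u}\le(1+12\delta)M$.
\end{claim}

\begin{proof}
Let $1\le\lambda\le\Delta$. Consider the light jobs with $f-\lambda<\varphi(j)\le f$ and the heavy jobs with $f-\lambda<g_j\le f$. Each of these jobs satisfies $f-\lambda-D<\lfloor S_j/F\rfloor\le f$. So, in $S$, they all start in one interval of length $(\lambda+D)F$. By \eqref{eq:interval}, their number is at most $M(\lambda+D+2L/F)$.

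By \eqref{eq:mixture}, the left hand side of the claim is at most
\[
\nu\sum_{\lambda=1}^\Delta M\left(\lambda+D+\frac{2L}{F}\right)
=M\left(1+\frac{2(DF+2L)}{(\Delta+1)F}\right).
\]
Finally, $DF+2L\le6\delta^2T$ and $(\Delta+1)F\ge\delta T$.
\end{proof}

Let $A=\sum_fa_f$ be the number of heavy jobs, and let
\[
Q=\sum_f\sum_u\kappa(u)\,a_f\,a_{f-u}.
\]

\begin{claim}
\label{cl:squares}
We have $A-Q/M\le(1+\delta)MG/4$.
\end{claim}

\begin{proof}
Two frames $f$ and $g$ lie together in exactly $(\Delta-|f-g|)^+$ runs of $\Delta$ consecutive integers. Hence
\[
Q\ \ge\ \frac\nu2\sum_{f,g}(\Delta-|f-g|)^+a_fa_g
\ =\ \frac\nu2\sum_{s\in\mathbb Z}\left(a_s+\dots+a_{s+\Delta-1}\right)^2 .
\]
At most $\lceil T/F\rceil+\Delta-1\le G$ of the expressions in brackets are non-zero, and they add up to $\Delta A$. The Cauchy--Schwarz inequality gives
\[
Q\ge\frac\nu2\cdot\frac{\Delta^2A^2}{G}=\frac{A^2}{(1+1/\Delta)G}\ge\frac{A^2}{(1+\delta)G}.
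\]
The claim follows from $A-A^2/z\le z/4$, with $z=(1+\delta)MG$.
\end{proof}

\begin{claim}
\label{cl:overflow}
We have $\sum_f(a_f+b_f-M)^+\le A-Q/M+25\delta MG$.
\end{claim}

\begin{proof}
For $0\le a\le M$ and $\mu\ge0$, we have
\[
(a+\mu-M)^+\le a\mu/M+(\mu-M)^+ .
\]
For $\mu\le M$, this follows from $(M-a)(M-\mu)\ge0$. For $\mu>M$, it follows from $a\le a\mu/M$. Therefore
\[
(a_f+b_f-M)^+\le a_f\mu_f/M+(\mu_f-M)^++|b_f-\mu_f| .
\]
We sum each of the three terms over the $G$ frames.

By Claim~\ref{cl:mean}, the first sum is at most $(1+12\delta)A-Q/M$, and the second is at most $12\delta MG$. By Lemma~\ref{lem:shift} and Cauchy--Schwarz, the third is at most
\[
\sqrt{Gn}\le G\sqrt M\le\delta MG,
\]
as $M\ge E^2$. Since $A\le n\le MG$, the claim follows.
\end{proof}

Rounding up in the definition of $x_f$ costs at most $G=\delta^2FG$ steps in total. Claims~\ref{cl:squares} and~\ref{cl:overflow} and \eqref{eq:sizes} now give
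\[
X\le FG\left(\delta^2+\frac{1+\delta}{4}+25\delta\right)
\le(1+2\delta)\left(\tfrac14+26\delta\right)T
\le\left(\tfrac14+28\delta\right)T .
\]
If there are no heavy jobs, then $A=Q=0$, the term $(1+\delta)/4$ disappears, and $X\le28\delta T$. Together with Claim~\ref{cl:valid}, this proves the lemma.
\end{proof}

\subsection{A large number of machines}

With many machines, we can choose $\sigma$ so that the heavy jobs occupy only a small fraction of the machines. We slow down the whole timetable slightly, after which overloaded time steps are rare.

\begin{lemma}
\label{lem:many}
Let $m\ge E^6$ and $\sigma=\delta^5mT$. From a relaxed schedule $S$, we can compute in time polynomial in $n$ and $T$ a schedule $S'$ with $S'_j\le S_j+23\delta T$ for all jobs $j$.
\end{lemma}

\begin{proof}
Frames now consist of a single time step. Put
\[
k=\lceil\delta^3m\rceil\le2\delta^3m,\qquad\Delta=\lfloor\delta T\rfloor,\qquad
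\psi(j)=\lfloor(1+20\delta)S_j\rfloor .
\]
If $S_j\ge S_i$, then $\psi(j)-\psi(i)\ge S_j-S_i$.

A heavy job $j$ is assigned to frame $g_j=\psi(j)$. Heavy jobs in the same frame have the same starting time in $S$, so they are incomparable. Their number $a_f$ thus satisfies
\[
a_f\le w\le E^5\le\delta m .
\]

A light job $j$ gets the label
\[
\varphi(j)=\psi(j)+\lfloor(\rho(j)-1)/k\rfloor .
\]
The second term is at most $\sigma/k\le\delta^2T$. Within a light tree, both terms are non-decreasing in $\rho(j)$. So jobs with the same label have the same second term, and there are at most $k$ of them. We apply Lemma~\ref{lem:shift} to obtain the frames $g_j$ of the light jobs.

We add $x_f=\lceil(a_f+b_f-m)^+/m\rceil$ extra steps to frame $f$. We then distribute the jobs of each frame over its steps, at most $m$ per step. This defines $S'$. Again, write $X=\sum_fx_f$.

For each arc $(i,j)$, we have
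\[
S'_j-S'_i\ge g_j-g_i\ge\psi(j)-\psi(i)\ge S_j-S_i .
\]
Moreover, for each job $j$,
\[
S_j\le g_j\le S'_j\le g_j+X\le S_j+22\delta T+X .
\]
So $S'$ is a schedule, and it suffices to show that $X\le\delta T$.

\begin{claim}
\label{cl:slack}
For each $f$, we have $a_f+\mu_f\le(1-3\delta)m$.
\end{claim}

\begin{proof}
If $f-\lambda<\varphi(j)\le f$, then
\[
f-\lambda-\delta^2T<(1+20\delta)S_j<f+1 .
\]
By \eqref{eq:interval}, the number of such light jobs is at most
\[
m\left(\frac{\lambda}{1+20\delta}+\delta^2T+1+2L\right)\le m\left(\frac{\lambda}{1+20\delta}+6\delta^2T\right).
\]
By \eqref{eq:mixture} and $\Delta+1\ge\delta T$, we get
\[
\mu_f\le m\left(\frac1{1+20\delta}+12\delta\right)\le(1-4\delta)m,
\]
where we used $1/(1+20\delta)\le1-20\delta+400\delta^2\le1-16\delta$. Now add $a_f\le\delta m$.
\end{proof}

Suppose that $x_f\ge1$. Then $a_f+b_f>x_fm$, and Claim~\ref{cl:slack} gives
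\[
b_f-\mu_f>(x_f-1)m+3\delta m\ge3\delta m\,x_f .
\]
Hence $x_f\le(b_f-\mu_f)^2/(3\delta m)^2$ for all $f$. By Lemma~\ref{lem:shift},
\[
X\le\frac{kn}{9\delta^2m^2}\le\frac{2\delta^3m\cdot mT}{9\delta^2m^2}\le\delta T . \qedhere
\]
\end{proof}

\section{Approximation with minimum delays}
\label{sec:min}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, consider an out-forest. If $n>mT$, we report that the instance is infeasible. Otherwise, we use the first of the following four cases that applies.

\emph{Case 1: $T\ge nE$.} Compute the timetable $S$ that starts each job as early as its release date and the delays allow. If $S$ is not on time, the instance is infeasible. Otherwise, sort all jobs by starting time, and postpone the $h$th job by $h-1$ steps. The starting times are now distinct, and no distance along an arc has decreased. Each job was moved by less than $n\le\delta T$ steps.

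In the other cases, $T<nE$, so we can afford running times that are polynomial in $T$.

\emph{Case 2: $T<E^4$.} Apply Lemma~\ref{lem:dp} with $L=1$ and $\sigma=n$. A relaxed schedule is then a schedule that is on time, so we solve the instance exactly. Here $K<E^4$ and $w=1$.

\emph{Case 3: $m\ge E^6$.} Apply Lemma~\ref{lem:dp} with $L=\lceil\delta^2T\rceil$ and $\sigma=\delta^5mT$. Here $K\le E^2$ and $w\le E^5$. If there is no relaxed schedule, the instance is infeasible. Otherwise, apply Lemma~\ref{lem:many}.

\emph{Case 4: $m<E^6$.} Proceed in the same way, with $\sigma=\delta^4T$ and Lemma~\ref{lem:few}. Here $K\le E^2$ and $w\le mE^4<E^{10}$. If no tree has more than $n/(mE^4)\le\sigma$ jobs, then there are no heavy jobs, and the stronger bound of Lemma~\ref{lem:few} applies.

Relaxed schedules are on time and $30\delta\le\varepsilon$, so the stated bounds hold in each case.

For an in-forest, we reverse all arcs, and give job $j$ release date $T-d_j$ and deadline $T-r_j$. The map $S_j\mapsto T-1-S_j$ shows that the resulting out-forest instance is feasible if and only if the given instance is. Suppose that we find a schedule $S'$ for it in which no job is more than $Z$ late, for an integer $Z\ge0$. Then the starting times $T-1+Z-S'_j$ form a schedule for the given instance in which no job is more than $Z$ late.
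\end{proof}

\subsection{Makespan and delivery times}

Suppose that, instead of a deadline, each job has an integer \emph{delivery time} $q_j\ge0$, and that we want to minimize $\max_j(S_j+1+q_j)$. When all $q_j$ are $0$, this is the makespan.

\begin{corollary}
\label{cor:ratio}
For in-forests and out-forests of unit jobs with minimum delays, release dates and delivery times, and for each fixed $\varepsilon>0$, there is a polynomial time $(5/4+\varepsilon)$-approximation algorithm. The number of machines is part of the input. The ratio is $1+\varepsilon$ if $m\ge E^6$, or if no tree has more than $n/(mE^4)$ jobs.
\end{corollary}

\begin{proof}
For an integer $T$, apply Theorem~\ref{thm:main} with deadlines $d_j=T-q_j$. With binary search, we find a value $T$ such that the algorithm returns a schedule for $T$ and reports infeasibility for $T-1$. Then $T$ is at most the optimum. The schedule has value at most $(5/4+\varepsilon)T$, or at most $(1+\varepsilon)T$ in the two special cases.
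\end{proof}

\subsection{Preemptive jobs}

Now let job $j$ have an arbitrary processing time $p_j>0$, and allow preemption and migration. A delay runs from the completion of a job until the first moment at which its successor is processed.

\begin{corollary}
For preemptive jobs of arbitrary length, the problem of Corollary~\ref{cor:ratio} has a polynomial time $(5/4+\varepsilon)$-approximation algorithm. The ratio is $1+\varepsilon$ when $m$ is at least a constant depending on $\varepsilon$.
\end{corollary}

\begin{proof}
Consider deadlines with horizon $T$. We may assume that $p_j\le T$ for all $j$. Let $Z=2n(n+1)$, and use time steps of length $\theta=\varepsilon T/Z$. Replace job $j$ by a path of $\lceil p_j/\theta\rceil$ unit jobs with delays $0$, release date $\lceil r_j/\theta\rceil$ and deadline $\lfloor d_j/\theta\rfloor+Z$. Replace each delay $l$ by $\lceil l/\theta\rceil$. The new instance has polynomial size and horizon at most $(1+\varepsilon)T/\theta$.

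Suppose that the preemptive instance is feasible. Cut a feasible schedule at the first start and at the completion of each job. This gives at most $2n$ intervals. Replace an interval of length $y$ by $\lceil y/\theta\rceil+n$ steps, and round the amount of each job in it up to a whole number of steps. No job needs more than $\lceil y/\theta\rceil$ steps, and together they need at most $my/\theta+n$ steps. So they fit, by McNaughton's wrap-around rule~\cite{McN}. Surplus steps are dropped. Distances between cuts do not decrease, and each cut moves forward by at most $Z$ steps. Hence the new instance is feasible.

Conversely, the schedule that Theorem~\ref{thm:main} returns for the new instance yields a preemptive schedule. In it, no job is more than $\varepsilon T+(1/4+\varepsilon)(1+\varepsilon)T$ late. For large $m$, the term $1/4$ is absent. We finish with binary search, after rescaling $\varepsilon$.
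\end{proof}

\subsection{The gap of the relaxation}
\label{sec:gap}

No other way of rounding can improve the constant $1/4$ in Lemma~\ref{lem:few}.

\begin{proposition}
There is an instance with one machine, consisting of chains with release date $0$ and deadline $T$, with the following properties. It has a relaxed schedule for $\sigma=\delta^4T$ and $L=\delta^2T$, but each schedule has makespan at least $(5/4-\delta^2/4)T$.
\end{proposition}

\begin{proof}
Let $k=E^4$ and $T=4kE^2$, so that $L=4k$. One long chain consists of $E^2$ groups of $2k$ jobs. Its delays are $0$ inside a group and $2k$ between consecutive groups. There are also $k$ short chains, each with $2E^2$ jobs and delays $2k-1$. The total number of jobs is $T$.

Start each job as early as the delays allow. This timetable is on time. Each window contains $2k$ jobs of the long chain and two jobs of each short chain, so (R2) holds. The short chains have fewer than $\sigma=4E^2$ jobs, so all heavy jobs lie in the long chain, and (R1) holds.

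Now take any schedule, and consider the $2k$ steps that follow one of the first $E^2-1$ groups. They contain no job of the long chain, and at most one job of each short chain. So at least $k$ of them are idle. The makespan is therefore at least $T+(E^2-1)k=(5/4-\delta^2/4)T$.
\end{proof}

\section{Exact delays}
\label{sec:exact}

With exact delays, each arc $(i,j)$ requires $S_j=S_i+1+l_{i,j}$. Running $c$ chains one after the other gives ratio $c$. We show that this is essentially best possible. The reduction is from graph coloring, as is the classical hardness proof for {\sc Sparse Matrix Compression}~\cite[Problem SR13]{GJ}.

\begin{theorem}
For each $\varepsilon>0$, it is NP-hard to approximate the makespan of $c$ chains of unit jobs with exact delays within a factor $c^{1-\varepsilon}$. This holds for one machine, with delays in unary, and without release dates.
\end{theorem}

\begin{proof}
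Take a graph with vertices $0,\dots,c-1$ and chromatic number $\chi$. Let $B=4c$ and $R=100c^4$. For each vertex $v$, we build a set $P_v$ of integers in $[-2R,2R]$. Initially, $P_v$ contains
\begin{itemize}
\item the \emph{block} $\{vB,\dots,vB+B-1\}$, and
\item the \emph{comb} of all $t\in[-2R,2R]\setminus[0,cB)$ with $t\equiv v\pmod B$.
\end{itemize}
These sets are pairwise disjoint.

Next, consider each triple $(u,v,d)$ with $u<v$ and $|d|<cB$, where we allow $d=0$ only if $u$ and $v$ are adjacent. There are at most $4c^4$ such triples. For each of them in turn, we choose $t\in[R/2,3R/2)$ such that neither $t$ nor $t+d$ belongs to any of the sets so far. We add $t+d$ to $P_u$ and $t$ to $P_v$. This is possible: the combs contain a quarter of any $R$ consecutive integers in the relevant range, so at most $2(R/4+8c^4)<R$ values of $t$ are excluded.

\begin{claim}
Let $u<v$ and $|d|\le R$. Then $d\in P_u-P_v$ if and only if $d\ne0$ or $u$ and $v$ are adjacent.
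\end{claim}

\begin{proof}
For $|d|<cB$, this holds by construction, as two sets share a point only through a triple with $d=0$. For $|d|\ge cB$, subtracting $d$ from the block of $u$ gives $B$ consecutive integers in $[-2R,2R]\setminus[0,cB)$. One of them lies in the comb of $v$.
\end{proof}

For each $v$, we make a chain whose jobs must start at the times $y_v+P_v$, for some integer $y_v$. The chains of $u$ and $v$ collide if and only if $y_v-y_u\in P_u-P_v$.

Given a coloring with $\chi$ colors, we give vertices of the same color the same value $y_v$, and space the different values $4R+1$ apart. This gives makespan at most $5R\chi$.

Conversely, in any schedule, two values $y_u$ and $y_v$ either differ by more than $R$, or they are equal and $u$ and $v$ are not adjacent. Each $P_v$ contains both negative and positive numbers. So a schedule of makespan $C$ yields a coloring with at most $C/R+1$ colors.

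Hence ratio $\alpha$ for the makespan gives ratio $6\alpha$ for the chromatic number. Zuckerman~\cite{Zuckerman} showed that, for each $\varepsilon>0$, it is NP-hard to approximate the chromatic number of a graph with $c$ vertices within $c^{1-\varepsilon}$. The theorem follows.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have shown that the factor $2$ of list scheduling is not the limit for chains and trees with minimum delays. The ratio $5/4+\varepsilon$ can be reached for any number of machines, and the ratio tends to $1$ as the number of machines grows. Minimum and exact delays both lead to $W[1]$-hard problems, but they are far apart with respect to approximation.

Several questions remain. The main one is whether there is a polynomial time approximation scheme for chains on one machine. By Section~\ref{sec:gap}, any ratio below $5/4$ needs a stronger relaxation, which takes into account how the short chains can line up with the pauses of a long chain. It is also open whether the factor $2$ can be beaten for non-preemptive jobs of arbitrary length. There, a long job can hold up many chains at once. Finally, our results do not bear on the conjecture of~\cite{BW} that these problems, parameterized by thickness, lie outside $W[P]$.

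\end{document}
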